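\documentclass[amsmath,amssymb,aps,pra,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Instability and Fragmentation of Low-dimensional Quantum Droplets in Random Speckle Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a self-bound Bose-Bose liquid among repulsive Gaussian impurities in one (1D) and two (2D) dimensions. Simulations of the extended Gross-Pitaevskii equation have found that a dense impurity zone expels the liquid into a ring in 2D and into two droplets in 1D. We prove that such stationary states are linearly unstable. In 1D this holds for every impurity configuration. In 2D it holds for every configuration once the ring exceeds a threshold thickness, and at any thickness for the disorder-averaged potential. We then determine the ground state of $N$ atoms in a box of side $L$ filled with impurities of density $\rho$, for large $\lambda=\ln(L^d/N)$. However weak the impurities are, the liquid breaks into discs or segments of about $n_0\lambda/\rho$ atoms each, where $n_0$ is the liquid density. The energy per atom exceeds the bulk value by $d\sigma/(n_0R_*)$, where $\sigma$ is the surface tension. In 2D, $R_*=\sqrt{\lambda/\pi\rho}-(\ln\lambda)/4\kappa+O(\ln\ln\lambda)$, with $1/\kappa$ the decay length of the droplet's tail. In 1D, $R_*=\lambda/2\rho+O(\ln\lambda)$.
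\end{abstract}
\maketitle

\section*{I. Introduction}

A mixture of two Bose-Einstein condensates can hold itself together without a trap. The binding comes from a balance between the mean-field energy and the Lee-Huang-Yang (LHY) energy of quantum fluctuations \cite{LHY,Petrov}, and the resulting quantum droplets have been observed in potassium mixtures \cite{exp}. The liquid is also predicted in low dimensions, where it obeys an extended Gross-Pitaevskii (GP) equation whose LHY term depends on the dimension \cite{PA}.

Work on droplets in disorder has been mostly numerical or perturbative. Sahu and Majumder simulated a 2D droplet in a square zone of repulsive impurities \cite{SM}. Banerjee, Sahu and Majumder treated circular and linear zones \cite{BSM}. With growing impurity density they saw the droplet turn porous, fragment, and finally leave the zone as a ring (2D) or a pair of droplets (1D). Weak disorder in three dimensions \cite{weak}, spreading in a 1D random potential \cite{AL} and splitting by a single barrier \cite{barrier} have also been studied. A single repulsive point defect is known to destabilize a soliton centred on it \cite{LeCoz}. For ideal and repulsive gases, the low-energy states in disorder occupy rare favourable regions \cite{Lifshitz,Sznitman,gas}. In a liquid, disorder competes with surface tension instead, as in the argument of Imry and Ma \cite{IM}.

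In this article we address two questions that the simulations of Ref.~\cite{BSM} leave open: whether the expelled states are stable, and what the ground state inside the disorder is. Theorem~\ref{T1} proves instability of the ring and of the pair, without assuming any symmetry of the impurities. Theorem~\ref{T2} proves fragmentation at low filling and gives the size, shape and energy of the fragments with exact constants. We use the standard spectral criterion for instability \cite{VK}, Lifshitz's picture of rare voids \cite{Lifshitz}, the Modica-Mortola bound on surface energy \cite{Modica}, and a Peierls-type count of contours.

\section*{II. System \& Method of Calculations}

We use the reduced single-field model and the scaled units of Ref.~\cite{BSM}. The energy in $d$ dimensions is
\begin{equation}
E[\psi]=\int\Big(\tfrac12|\nabla\psi|^2+\varepsilon(|\psi|^2)+V|\psi|^2\Big)dx,\qquad
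V(x)=V_0\sum_i e^{-|x-x_i|^2/\chi^2},
\end{equation}
with $V_0,\chi>0$ and $\int|\psi|^2=N$. The GP equation is $i\partial_t\psi=[-\frac12\Delta+\varepsilon'(|\psi|^2)+V]\psi$.

Let $n_0$ be the density that minimizes $\varepsilon(n)/n$, and let $\mu_0<0$ be the minimum. We write $u_0=\sqrt{n_0}$, $u_1=u_0/2$, $\kappa=\sqrt{2|\mu_0|}$ and
\begin{equation}
W(u)=\varepsilon(u^2)-\mu_0u^2\ge0,\qquad \theta=\sqrt{2W},\qquad \sigma=\int_0^{u_0}\theta(t)\,dt .
\end{equation}
The number $\sigma$ is the surface tension.

\subsection*{Two dimensional system}
Here $\varepsilon(n)=\frac{g^2}{8\pi}n^2\ln(n/\sqrt e)$. With $z=u^2/n_0$,
\begin{equation}
n_0=e^{-1/2},\quad \mu_0=-\frac{g^2n_0}{8\pi},\quad \theta=\kappa u\sqrt{1-z+z\ln z},\quad
\sigma=\frac{\kappa n_0}{2}\int_0^1\!\sqrt{1-z+z\ln z}\,dz .
\end{equation}

\subsection*{One dimensional system}
Here $\varepsilon(n)=\frac12\delta g\,n^2-\frac{2\sqrt2}{3\pi}(gn)^{3/2}$ with $g,\delta g>0$, and
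\begin{equation}
n_0=\frac{8g^3}{9\pi^2\delta g^2},\quad \mu_0=-\frac{\delta g\,n_0}{2},\quad \theta=\kappa u\Big|1-\frac u{u_0}\Big|,\quad \sigma=\frac{\kappa n_0}{6}.
\end{equation}

Below, $c$ and $C$ are positive constants that depend only on the parameters of the model and may change from line to line. In both dimensions,
\begin{equation}\label{theta}
\theta(t)=\kappa t+O(t^2)\ \text{ and }\ \theta(t)\ge ct\quad(t\le u_1),\qquad \theta(t)\ge c|t^2-n_0|\quad(t\ge u_1).
\end{equation}
The flat edge of the liquid is the solution of $\Phi'=-\theta(\Phi)$ with $\Phi(0)=u_1$. It is of order $e^{-\kappa z}$ for $z>0$ and approaches $u_0$ exponentially as $z\to-\infty$. We use the maximum principle, Harnack's inequality and interior elliptic estimates in their standard forms \cite{GT}.

\subsection*{Test of stability}
Let the number of impurities be finite. A \emph{bound state} is a solution $\psi=e^{-i\mu t}u$ with $u>0$, $u\in H^1(\mathbb R^d)$ and $\mu<0$. It is smooth, decays exponentially with its derivatives, and satisfies
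\begin{equation}
\Delta u=f(u)+2Vu,\qquad f(u)=2\big(\varepsilon'(u^2)-\mu\big)u .
\end{equation}
A perturbation $u+\phi_1+i\phi_2$ obeys, to first order, $2\dot\phi_1=L_-\phi_2$ and $2\dot\phi_2=-L_+\phi_1$, where
\[
L_+=-\Delta+f'(u)+2V,\qquad L_-=-\Delta+f(u)/u+2V .
\]
Let $\mathcal Q$ be the quadratic form of $L_+$. We call $u$ \emph{unstable} if it is not a local minimum of $E$ at fixed $N$ and the linearized equations have a mode growing as $e^{\gamma t}$ with $\gamma>0$. The following criterion is classical \cite{VK}.

\begin{lemma}\label{L1}
If a real $\phi\in H^1$ has $\int u\phi=0$ and $\mathcal Q(\phi)<0$, then $u$ is unstable.
\end{lemma}
\pf The second variation of $E$ at fixed $N$ is $\mathcal Q$, so $u$ is not a local minimum. Since $L_-u=0$, $u>0$ and $\mu<0$, the operator $L_-$ has a positive lower bound on $u^\perp$. The difference $L_+-L_-$ is a bounded function vanishing at infinity. Hence $L_-^{1/2}L_+L_-^{1/2}$ has essential spectrum in $[4\mu^2,\infty)$. Its form is negative on $L_-^{-1/2}\phi$, so it has an eigenvalue $-4\gamma^2<0$. Applying $L_-^{1/2}$ to the eigenvector gives $\phi_1$ with $L_-L_+\phi_1=-4\gamma^2\phi_1$. Take $\phi_2=-L_+\phi_1/2\gamma$. \epf

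\subsection*{Second variation of a ring}
A random potential has no angular symmetry, so angular modes cannot be separated. We instead compare the ring with a liquid that extends to infinity, and translate the difference between the two. This moves the outer edge of the ring and leaves the inner edge in place.

\begin{lemma}\label{L2}
Let $d=2$. Suppose that all $P$ impurities lie in $|x|\le r$, and that each point of the circle $|x|=r$ is within distance $\ell$ of an impurity. There is a constant $C_*=C_*(g,V_0,\chi)$ such that every bound state with
\begin{equation}\label{ring}
u^2\ge n_0/2\quad\text{for } r\le|x|\le r+T,\qquad T\ge C_*(1+\ell+\ln P),
\end{equation}
admits a function $\phi$ as in Lemma~\ref{L1}.
\end{lemma}

\pf \emph{Step 1: preliminaries.} First, $\mu\ge\mu_0$. Otherwise the maximum principle gives $\max u<u_0$, and $u$ is a subsolution of $\Delta u=W'(u)$ decaying faster than $e^{-\kappa|x|}$. Sliding the flat edge $\Phi$ in from infinity until it touches $u$ then contradicts the strong maximum principle. All constants below are uniform in $\mu\in[\mu_0,0]$.

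Let $u_b\ge u_0$ be the largest zero of $f$, and put $k^2=f'(u_b)>0$. The maximum principle gives $u<u_b$. Because $\varepsilon'$ is convex and $\varepsilon'(n_0/2)<\mu_0$, we have $-f(t)\ge c(u_b-t)$ on $[u_0/\sqrt2,u_b]$. Define
\[
M(U,b)=f(U-b)-f(U)+f'(U)b .
\]
For $U$ near $u_b$ and $0\le b\le U$,
\begin{equation}\label{M}
cb^2\le M\le Cb^2,\qquad |\partial_UM|\le Cb^2 .
\end{equation}
The upper bounds follow from Taylor's formula. For the lower bound, note that $M$ is the height of $f$ above its tangent at $U$. The function $f$ is concave below $e^{-5/6}<u_0$, it has $f''>0$ above that point, and $M(U,U)=4U^3\varepsilon''(U^2)>0$.

Take $T$ maximal in (\ref{ring}), so that $u(x_*)^2=n_0/2$ at some point with $|x_*|=r+T$. Put $\xi=|x|-r$ and $\xi_0=T/100$. We fix a small $\delta>0$ and then take $C_*$ large. Since $P$ discs of radius $\ell$ cover the circle, $r\le P\ell\le Te^{T/C_*}$. Also $\ell\le\xi_0$, and the Gaussian decay gives
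\begin{equation}\label{Vsmall}
V+|\nabla V|+|\Delta V|\le e^{-10k\xi}\qquad(\xi\ge\xi_0/2).
\end{equation}

\emph{Step 2: the infinite liquid.} For $\xi_0/2\le\xi\le T$, the deficit $w=u_b-u$ satisfies $\Delta w\ge cw-Ce^{-5k\xi_0}$. Comparison with radial exponentials gives
\[
w\le u_be^{-c(\xi-\xi_0/2)}+u_be^{-c(T-\xi)}+Ce^{-5k\xi_0}.
\]
Thus $w\le\delta$ for $\xi_0\le\xi\le T-C_\delta$.

Consider $\Delta U=f(U)+2VU$ in $\xi>\xi_0$, with $U=u$ at $\xi=\xi_0$. The constant $u_b$ is a supersolution. Both $u$ and $u_b-\delta e^{-0.9k(\xi-\xi_0)}$ are subsolutions, the latter by (\ref{Vsmall}) and because $f'\ge0.9k^2$ on $[u_b-\delta,u_b]$. So a solution $U$ exists between their maximum and $u_b$. Set
\[
a=u_b-U\ge0,\qquad b=U-u\ge0 .
\]
The function $b$ vanishes at $\xi_0$ and satisfies $\Delta b\ge0.9k^2b$ for $\xi\le T-C_\delta$. Hence, throughout $\xi\ge\xi_0$,
\begin{equation}\label{ab}
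a\le\delta e^{-0.9k(\xi-\xi_0)},\qquad b\le Ce^{-0.9k(T-\xi)} .
\end{equation}

\emph{Step 3: a lower bound on $a$.} In the whole plane,
\[
(-\Delta+k^2)w=M(u_b,w)+2Vu\ge cw^2+2V(u_b-w)\ge0 .
\]
This source is at least $c$ within distance $\chi$ of any impurity. The Green function $K_0(k|x|)/2\pi$ is at least $ce^{-1.1k|x|}$. Therefore $a=w\ge ce^{-1.1k(\xi_0+\ell)}$ at $\xi=\xi_0$. In the exterior, $(-\Delta+k^2)a\ge0$ and $(-\Delta+k^2)e^{-1.1k\xi}\le0$, so
\begin{equation}\label{alow}
a\ge ce^{-1.1k(\xi+\ell)}\qquad(\xi\ge\xi_0).
\end{equation}
The left side of (\ref{Vsmall}) is then at most $\delta a$, and so $\Delta U=-k^2a\,(1+O(\delta))$. Harnack's inequality and the gradient estimate give $|\nabla U|\le Ca$ for $\xi\ge\xi_0+1$, with $C$ independent of $\delta$.

\emph{Step 4: the test functions.} Let $\zeta(\xi)$ rise smoothly from $0$ to $1$ in the collar $\xi_0+1\le\xi\le\xi_0+2$, and put $\varphi_j=\zeta\,\partial_jb\in H^1$ for $j=1,2$. Differentiating $\Delta b=f(U)-f(u)+2Vb$ gives
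\[
L_+\partial_jb=-(\partial_bM)\,\partial_jU-2b\,\partial_jV,\qquad M=M(U,b).
\]
We use $(\partial_bM)\nabla b=\nabla M-(\partial_UM)\nabla U$ and integrate by parts to obtain
\begin{equation}\label{id}
\sum_j\mathcal Q(\varphi_j)=\int\zeta^2\big(M\Delta U+\partial_UM\,|\nabla U|^2+b^2\Delta V\big)
+\int\Big(|\nabla\zeta|^2|\nabla b|^2+\nabla(\zeta^2)\cdot(M\nabla U+b^2\nabla V)\Big).
\end{equation}
By (\ref{M}) and Step 3, the first bracket is at most $(-c+C\delta)ab^2$, and we choose $\delta$ to make this at most $-cab^2/2$. Since $\nabla u$ is bounded near $x_*$, we have $b\ge c$ on a disc of fixed radius around $x_*$. By (\ref{alow}), the first integral is at most $-ce^{-1.2kT}$. On the collar, (\ref{ab}) and the gradient estimate give $b+|\nabla b|\le Ce^{-0.89kT}$. The second integral is therefore at most $C(r+T)e^{-1.78kT}$.

\emph{Step 5: conservation of atom number.} Writing $u=U-b$, we find
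\[
m_j:=\int u\varphi_j=-\int b\,\partial_j(\zeta U)+\tfrac12\int b^2\partial_j\zeta .
\]
There is no term at infinity, because $U$ and $b$ tend exponentially to a constant. By (\ref{ab}), $|m_j|\le C(r+T)^2e^{-0.89kT}$. Choose a bump $\varphi_0$ supported in $\xi_0<\xi<\xi_0+1$ with $\int u\varphi_0=1$ and $\mathcal Q(\varphi_0)\le C$. Its support is disjoint from that of $\varphi_j$. The functions $\varphi_j-m_j\varphi_0$ are orthogonal to $u$, and for large $C_*$,
\[
\sum_j\mathcal Q(\varphi_j-m_j\varphi_0)\le-ce^{-1.2kT}+C(r+T)^4e^{-1.78kT}<0 .
\]
One of the two is the required $\phi$. \epf

\subsection*{Energy of a fragment}
Now let the impurities form a Poisson process of density $\rho$ in $\mathbb R^d$, and confine the atoms to $(0,L)^d$ by hard walls. Constants may now depend on $\rho$. A ground state exists by the direct method. Its modulus $u$ is smooth inside the box and tends to zero at the walls.

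Let $\omega=2$ in 1D and $\omega=\pi$ in 2D. Define
\begin{equation}
\lambda=\ln\frac{L^d}{N},\qquad R_0=\Big(\frac{\lambda}{\rho\omega}\Big)^{1/d}.
\end{equation}
A ball of radius $R_0$ is free of impurities with probability $N/L^d$. We also set
\begin{equation}
q=\begin{cases}(\ln R_0)^{-4}&(d=2),\\ R_0^{-1}&(d=1),\end{cases}\qquad
K=K_*\ln\frac1q,\qquad \alpha^2=\frac K{R_0},\qquad s=\frac1\kappa\ln\frac1\alpha .
\end{equation}
The large constant $K_*$ is fixed in Lemma~\ref{L4}. Until then $c$ and $C$ do not depend on it. We always take $\lambda$ large.

By (\ref{theta}), $\frac12|\nabla u|^2+\frac12W\ge cu|\nabla u|$ where $u\le\alpha$. By the coarea formula, the integral of the left side over $\{u\le\alpha\}$ is at least $c\alpha^2\Per\{u>\tau\}$ for some regular value $\tau\in[\alpha/2,\alpha]$. Here $\Per$ is the boundary length in 2D and the number of end points in 1D.

We call the connected components $D$ of $\{u>\tau\}$ \emph{fragments}, and write $D_t=D\cap\{u>t\}$ and $N_D=\int_Du^2$. Then
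\begin{equation}\label{split}
E[u]-\mu_0N\ge\sum_DF_D+c\int_{u\le\tau}u^2,
\end{equation}
where
\[
F_D=c\alpha^2\Per D+\tfrac12\int_{D\setminus D_\alpha}W+\int_{D_\alpha}\big(\tfrac12|\nabla u|^2+W\big)+\int_DVu^2\ \ge0 .
\]
The \emph{core} of $D$ is $D_{u_1}$. We write its volume as $v=\omega r_D^d$ and let $S=d\omega r_D^{d-1}$. The isoperimetric inequality gives
\begin{equation}\label{iso}
\Per D_t\ge S\quad(t\le u_1),\qquad \Per D_t\ge (d/r_D)|D_t|\quad(t\ge u_1).
\end{equation}
For $R_0/2\le R\le2R_0$, put $h=d\sigma/(n_0R)$. This is the surface energy per atom of a clean droplet of radius $R$. We call $D$ \emph{$R$-cheap} if $F_D<hN_D$.

\begin{lemma}\label{L3}
There is a constant $C_1$ such that, with $R_1=R-C_1K$, every $R$-cheap fragment has $N_D\le Cv$ and $y:=v-\omega R_1^d>0$. Moreover, for some regular value $t\in[u_1/2,u_1]$,
\begin{equation}\label{frag}
S\le\Per D\le\frac{Cy}K,\qquad \big||D|-v-sS\big|\le\frac{Cy}K,\qquad
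\int_DVu^2\le\frac{Cy}{R_0},\qquad \beta:=\Per D_t-S\le\frac{Cy}{R_0}.
\end{equation}
\end{lemma}
The second bound says that the core carries a dilute margin of width about $s$. This margin produces the logarithmic term in Theorem~\ref{T2}.\medskip

\pf By (\ref{theta}), $u^2\le CW+C\mathbf 1_{u>u_1}$. Also $\int_DW\le2F_D<2hN_D$, so $N_D\le Cv$. The coarea formula and (\ref{iso}) give $F_D\ge cS$, and hence $r_D\ge cR_0$.

\emph{The core.} For any $\eta>0$,
\[
\tfrac12|\nabla u|^2+W\ge(\theta-\eta)_+|\nabla u|+\eta\theta-\tfrac12\eta^2 .
\]
By the coarea formula and (\ref{iso}), the integral of the first term on the right is at least
\[
\frac d{r_D}\int_{D_{u_1}}\!dx\int_{u_1}^{u(x)}(\theta-\eta)_+\,dt
\ \ge\ \frac d{r_D}\int_{D_{u_1}}\Big(\int_{u_1}^{u_0}\theta\,dt-C\eta-C|u^2-n_0|\Big)dx .
\]
Take $\eta$ to be a large constant times $1/R_0$. Then (\ref{theta}) gives $\eta\theta\ge(h+Cd/r_D)|u^2-n_0|$, and therefore
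\begin{equation}\label{core}
\int_{D_{u_1}}\big(\tfrac12|\nabla u|^2+W-hu^2\big)\ge S\int_{u_1}^{u_0}\theta\,dt-hn_0v-\frac{Cv}{R_0^2}.
\end{equation}

\emph{The margin.} Let $B=\pm c_1\alpha^2$ with $c_1$ small, and put $\theta_B(t)=[\theta^2+2(B-ht^2)]^{1/2}\ge\theta/2$ on $[\alpha,u_1]$. In this range,
\[
\tfrac12|\nabla u|^2+W-hu^2\ge\theta_B(u)|\nabla u|-B .
\]
On $D\setminus D_\alpha$ we have $\frac12W-hu^2\ge-B$. Expanding the square root and using (\ref{theta}),
\[
\int_\alpha^{u_1}\theta_B\,dt\ge\int_\alpha^{u_1}\Big(\theta+\frac{B-ht^2}{\theta}-C\frac{(B-ht^2)^2}{\theta^3}\Big)dt\ge\int_0^{u_1}\theta\,dt+Bs-C\alpha^2 .
\]
By the coarea formula and (\ref{iso}), these terms on $D\setminus D_{u_1}$ contribute at least
\[
S\Big(\int_0^{u_1}\theta\,dt-C\alpha^2\Big)+B\big(sS-|D|+v\big)+c\int_{u_1/2}^{u_1}(\Per D_t-S)\,dt .
\]
Choose the sign of $B$ to make the middle term nonnegative. Choose a regular value $t$ at which the last integrand does not exceed its average. Adding (\ref{core}) and using $S=dv/r_D$, we get
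\[
0>F_D-hN_D\ge d\sigma v\Big(\frac1{r_D}-\frac1R-\frac{CK}{R_0^2}\Big)+c\alpha^2\Big(\Per D+\big||D|-v-sS\big|\Big)+c\beta+\int_DVu^2 .
\]
For large $C_1$, the first bracket is at least $1/r_D-1/R_1$. Hence $r_D>R_1$, and the first term is at least $-d\sigma y/R_1$. The remaining terms are nonnegative, so each is at most $Cy/R_0$. This is (\ref{frag}). \epf

\subsection*{Counting of fragments}
Next we show that a cheap fragment requires a large region without impurities. The count must allow for arbitrary shapes and for impurities inside the liquid.

\begin{lemma}\label{L4}
If $K_*$ is large enough, the following holds with probability at least $1-C/R_0$. For every ground state and every $R\in[R_0/2,2R_0]$,
\begin{equation}\label{count}
\sum_{D\ R\text{-cheap}}e^{\rho y_D/2}\le R_0N\exp\big[\lambda-\rho\omega(R_1+s-1)^d\big],
\end{equation}
where $y_D$ is the quantity $y$ of Lemma~\ref{L3}.
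\end{lemma}

\pf \emph{Step 1: an empty set of cells.} Divide space into unit cells $Q$. Let $3Q$ be the union of $Q$ and its neighbours, diagonal ones included. For a cheap $D$, let $A$ be the connected set of cells that meet $D$, and let $A'$ be the set of its outer neighbours. Call $Q\in A$ \emph{full} if $D$ covers at least $3/4$ of each cell of $3Q$.

A cell $Q\in A$ is full whenever $\partial D\cap3Q$ has measure less than $1/4$. In 1D this is clear. In 2D, consider the horizontal and vertical segments across $3Q$ that miss $\partial D$. Their union is connected, covers $3/4$ of each cell, and contains a loop around $Q$. Since $D$ is connected and larger than $3Q$, it meets the loop, and so it contains the union. Thus at most $C\Per D$ cells of $A$ are not full.

A full cell containing an impurity contributes at least $c\alpha^2$ to $\int_DVu^2$. Let $Z$ be the set of full cells without impurities. Then (\ref{frag}) gives
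\begin{equation}\label{Z}
|(A\cup A')\setminus Z|\le Cy/K,\qquad v+sS-Cy/K\le|Z|\le Cv .
\end{equation}
The set $Z$ is nonempty and $D$ covers most of it, so different fragments have different sets $Z$.

\emph{Step 2: the deep cells.} If $d=1$, or if $y>R_0^2/\ln^2R_0$, put $I=\emptyset$ and $j=0$, and let $Q_0$ be any cell of $A$.

Otherwise, let $\Gamma$ be the longest boundary curve of $D_t$. Let $p$ be its length and $p'$ the total length of the other boundary curves. The isoperimetric inequality gives
\[
S^2\le4\pi|D_t|\le p(p+p')\le(p+p'/2)^2,
\]
so $p'\le2\beta$. Hence $D_t$ differs from the interior of $\Gamma$ by an area at most $p'^2/4\pi\le\beta^2$. Let $I$ be the set of cells with $3Q$ inside $\Gamma$. Put $j=\lceil p\rceil\le Cy/K$, and let $Q_0\in A$ be a cell that meets $\Gamma$.

For a cell of $I\setminus Z$ there are two possibilities. Either $|3Q\setminus D_t|\ge1/4$, or the cell contains an impurity and contributes at least $c$ to $\int_DVu^2$. A cell of $Z\setminus I$ is either near $\Gamma$ or outside it. Therefore
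\begin{equation}\label{I}
|I\setminus Z|\le C\Big(\beta^2+\frac y{R_0}\Big)\le\frac{Cy}{\ln^2R_0},\qquad
|Z\setminus I|\le C\big(j+|D|-v+\beta^2\big)\le Cy\ln R_0 .
\end{equation}
For given $Q_0$ and $j$, all closed curves of length at most $j$ through $Q_0$ produce at most $e^{C_2j}$ sets $I$. Indeed, $I$ is determined by its boundary edges, and these lie in a connected set of at most $Cj$ cells containing $Q_0$.

\emph{Step 3: a weight for $(A,Z)$.} Put $q_Q=1/R_0$ for $Q\in I$ and $q_Q=q$ otherwise. Define
\[
\Pi_I(A,Z)=\prod_{Q\in Z}(1-2q_Q)\prod_{Q\in(A\cup A')\setminus Z}q_Q .
\]
Label all cells independently by $1,2,3$ with probabilities $1-2q_Q,\ q_Q,\ q_Q$. Then $\Pi_I$ is the probability that $Z$, $A\setminus Z$ and $A'$ carry the labels $1$, $2$ and $3$ respectively. These events are disjoint as $A$ runs over finite connected sets containing $Q_0$ and $Z$ over subsets of $A$. Hence $\sum_{A,Z}\Pi_I\le1$.

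For the sets that come from a cheap fragment,
\begin{equation}\label{Pi}
-\ln\Pi_I\le4q|Z\setminus I|+\frac{4|Z|}{R_0}+|I\setminus Z|\ln R_0+\frac{Cy}K\ln\frac1q\le\frac{Cy}{K_*}.
\end{equation}
To check the last inequality, we show that each of the first three terms is at most $Cy/K$. We have $v/R_0\le CS+y/R_0\le Cy/K$, which handles the second term, and also the first in 1D. In 2D with $y>R_0^2/\ln^2R_0$, we have $qv\le Cy/\ln^2R_0$. In the remaining case we use (\ref{I}).

\emph{Step 4: the disorder average.} Sum over all cells $Q_0$ meeting the box, all $j\ge0$, and all possible $I$, $A$ and $Z$:
\[
\Xi=\sum e^{-(C_2+1)j}\,\Pi_I(A,Z)\,e^{\rho|Z|}\,\mathbf 1\{Z\text{ contains no impurity}\}.
\]
A given $Z$ is empty with probability $e^{-\rho|Z|}$, so the mean of $\Xi$ is at most $CL^d$. By Markov's inequality, $\Xi\le R_0L^d=R_0Ne^\lambda$ with probability at least $1-C/R_0$. This event does not depend on $u$ or $R$.

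By (\ref{Z}) and (\ref{Pi}), each cheap fragment supplies its own term of $\Xi$, of size at least $\exp[\rho(v+sS)-Cy/K_*]$. Since $s^2\ll R_0$,
\[
v+sS\ge y+\omega\big(R_1^d+dsR_1^{d-1}\big)\ge y+\omega(R_1+s-1)^d .
\]
Choosing $K_*$ with $C/K_*\le\rho/2$ proves (\ref{count}). \epf

We also take $K_*$ large enough that
\begin{equation}\label{Kbig}
\rho\omega KR_0^{d-1}\ge6\ln R_0 .
\end{equation}

\section*{III. Results and discussion}

We begin with a finite impurity zone in otherwise free space.

\begin{theorem}\label{T1}
(a) In 2D, for any impurity configuration, every bound state that forms a ring in the sense of Lemma~\ref{L2} is unstable.

(b) In 2D, replace $V$ by its disorder average $\bar V(x)=\rho V_0\int_{|x'|<r}e^{-|x-x'|^2/\chi^2}dx'$. Then every radial bound state is unstable, whatever its thickness. Such states exist for all sufficiently large $N$. For large $\rho$ they are rings: inside the zone, $u(x)\le C\,I_0(m|x|)/I_0(mr)$, where $I_0$ is the modified Bessel function and $m$ is of order $\sqrt\rho$.

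(c) In 1D, for any finite impurity configuration, every bound state with a density peak on each side of the impurity zone is unstable.
\end{theorem}

\pf (a) This follows from Lemmas~\ref{L1} and~\ref{L2}.

(b) Differentiating the GP equation gives $L_+\partial_1u=-2u\,\partial_1\bar V$. Let $r_1\ge0$ be the largest radius at which $u'=0$. Beyond $r_1$, both $u$ and $\bar V$ strictly decrease. The function $\phi=\mathbf 1_{|x|>r_1}\partial_1u$ lies in $H^1$ and is odd, hence orthogonal to $u$. It satisfies
\[
\mathcal Q(\phi)=-2\int_{|x|>r_1}u\,\partial_1u\,\partial_1\bar V<0 ,
\]
so Lemma~\ref{L1} applies.

For existence, minimize $E$ over radial functions with $\int u^2\le N$. The infimum is attained, because radial $H^1(\mathbb R^2)$ embeds compactly in $L^p$ for $2<p<\infty$ \cite{Strauss}. It is negative for large $N$, since a large flat-top droplet has energy $\mu_0N+o(N)$. The minimizer can then be taken positive. It has $\mu\le0$, and $\mu=0$ if $\int u^2<N$.

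Suppose that $\mu=0$. At large radius $\varrho$ we have $\varepsilon'(u^2)<0$, so $(\varrho u')'\le2\varrho\bar Vu$. Since $u\in H^1$, $\varrho u'\to0$ along a sequence. Integrating twice from infinity gives $u(\varrho)\le o(1)\sup_{[\varrho,\infty)}u$, which is impossible for $u>0$. Thus $\mu<0$ and $\int u^2=N$.

Finally, $u\le C$ by the maximum principle, and $\Delta u\ge m^2u$ in the zone with $m^2=2\min_{|x|\le r}\bar V+2\min\varepsilon'$. Comparison gives the Bessel bound.

(c) Let $z_-$ and $z_+$ be the smallest and largest zeros of $u'$. All impurities lie between them. Hence $u'V'>0$ for $x>z_+$ and for $x<z_-$. Since $L_+u'=-2V'u$, the form $\mathcal Q$ is negative on $u'\mathbf 1_{x>z_+}$ and on $u'\mathbf 1_{x<z_-}$. These functions have disjoint supports, so $\mathcal Q$ is negative on all their nonzero combinations. One such combination is orthogonal to $u$. \epf

We now turn to the ground state energy $E_0$ in a box filled with Poisson impurities.

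\begin{theorem}\label{T2}
Fix the couplings and any $V_0,\chi,\rho>0$. Let $\lambda=\ln(L^d/N)\to\infty$ with $N\ge\lambda^2$. With probability tending to one, uniformly in such $N$,
\begin{equation}\label{main}
\frac{E_0}N=\mu_0+\frac{d\sigma}{n_0R_*},\qquad
R_*=\begin{cases}\sqrt{\dfrac{\lambda}{\pi\rho}}-\dfrac{\ln\lambda}{4\kappa}+O(\ln\ln\lambda)&(d=2),\\[3mm]
\dfrac{\lambda}{2\rho}+O(\ln\lambda)&(d=1).\end{cases}
\end{equation}
Moreover, in every ground state all but $o(N)$ atoms lie in fragments $D$ for which
\begin{equation}\label{shape}
\int\big|u^2\mathbf 1_D-n_0\mathbf 1_{B_D}\big|\,dx=o(R_0^d)
\end{equation}
for some ball $B_D$ of radius $R_0$. Each of these fragments holds $(1+o(1))\,n_0\lambda/\rho$ atoms, and the density $\tau^2$ on its boundary tends to zero.
\end{theorem}

\pf For (\ref{main}) it suffices to show $R_*=R_0-s+O(K)$, since $s=(\ln R_0)/2\kappa+O(\ln K)$.

\emph{Lower bound on the energy.} Choose $R$ so that $R_1+s-1=R_0+K$. By (\ref{Kbig}), the right side of (\ref{count}) is at most $NR_0^{-5}$. A cheap fragment has $N_D\le Cv\le CR_0^de^{\rho y_D/2}$. So the $R$-cheap fragments hold at most $CNR_0^{-3}$ atoms in total. All other terms of (\ref{split}) carry energy at least $h$ per atom. Hence
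\[
E_0-\mu_0N\ge\frac{d\sigma N}{n_0R}\big(1-CR_0^{-3}\big),\qquad R=R_0-s+O(K).
\]

\emph{Upper bound on the energy.} Let $\phi_R(x)$ be $\Phi(|x|-R)$, cut off to zero between $|x|=R+s$ and $R+s+1$. For $R$ of order $R_0$, since $e^{-2\kappa s}=\alpha^2$,
\[
\int\phi_R^2=n_0\omega R^d\big(1+O(R_0^{-1})\big),\qquad
\int\big(\tfrac12|\nabla\phi_R|^2+W(\phi_R)\big)=\sigma d\omega R^{d-1}\big(1+O(\alpha^2)\big).
\]
Place disjoint balls of radius $R_0-K$ in the box, on a grid of spacing $2R_0$. By (\ref{Kbig}), each is empty with probability at least $R_0^6e^{-\lambda}$. The number of empty balls is binomial, with mean at least $cNR_0^4$. It exceeds half its mean with probability tending to one.

Put $R_+=R_0-s-2K$ and centre $\phi_{R_+}$ in a ball. The convolution of $\phi_{R_+}^2$ with a Gaussian is at most $Ce^{-2\kappa(|x|-R_+)}$. Given that the ball is empty, the mean of $\int V\phi_{R_+}^2$ is therefore at most $C\alpha^2e^{-2\kappa K}R_0^{d-1}$. By Markov's inequality, the average of this potential energy over the empty balls is at most $\alpha^2R_0^{d-1}$ with probability tending to one.

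Select the $J=\lceil N/\!\int\phi_{R_+}^2\rceil$ empty balls with the least potential energy. Since $N\ge\lambda^2$, we have $cR_0\le J\le N$. So $J\int\phi_R^2=N$ for some $R\le R_+$ with $R_+-R=O(1)$. Placing $\phi_R\le\phi_{R_+}$ in each selected ball gives
\[
E_0-\mu_0N\le\frac{d\sigma N}{n_0R}\Big(1+\frac{CK}{R_0}\Big).
\]
This completes the proof of (\ref{main}).

\emph{Size of the fragments.} Put $h_0=d\sigma/(n_0R_0)$, fix a small $\nu>0$, and let $R'=(1-\nu)R_0$. The total excess energy is $(1+o(1))h_0N$. By the proof of the lower bound, terms of (\ref{split}) containing all but $o(N)$ atoms carry at least $(1-o(1))h_0$ per atom. The terms other than $R'$-cheap fragments carry at least $h_0/(1-\nu)$ per atom. Hence the $R'$-cheap fragments hold all but $o(N)$ atoms.

For $R=R'$, the right side of (\ref{count}) is at most $Ne^{(d\nu+o(1))\lambda}$. An $R'$-cheap fragment with $\rho y_D\ge3d\nu\lambda$ has
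\[
N_D\le CR_0^de^{\rho y_D/10}\le CR_0^de^{-1.2d\nu\lambda}e^{\rho y_D/2}.
\]
Such fragments therefore hold $o(N)$ atoms in total. The other $R'$-cheap fragments have $y_D\le C\nu R_0^d$, and so $r_D=(1+O(\nu))R_0$.

\emph{Shape of the fragments.} For each of these remaining fragments, $\int_DW\le2F_D\le Cv/R_0$. By (\ref{theta}) and the Cauchy-Schwarz inequality,
\[
\int_D\big|u^2-n_0\mathbf 1_{D_{u_1}}\big|=o(v),\qquad |D_t|=v+o(v).
\]
By (\ref{frag}), $\Per D_t\le(1+C\nu)S$. In 1D this forces $D_t$ to be a single interval. In 2D we use the quantitative isoperimetric inequality \cite{FMP}: if the perimeter of a set exceeds that of a disc of equal area by a fraction $\nu$, the set differs from such a disc by a fraction $O(\sqrt\nu)$ of its area. The integral in (\ref{shape}) is thus at most $C\sqrt\nu R_0^d$ for large $\lambda$. Letting $\nu\to0$ slowly proves (\ref{shape}), and $N_D=(1+o(1))n_0\omega R_0^d=(1+o(1))n_0\lambda/\rho$. \epf

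Theorem~\ref{T1} changes the interpretation of the high-density states of Ref.~\cite{BSM}. A negative energy and chemical potential do not make them stable. The ring can lower its energy by moving its outer edge off centre, and the two droplets by moving and exchanging atoms. These perturbations keep the two components equal, so they also destabilize the full mixture. The negative term that we find in (\ref{id}) is exponentially small in the thickness. We therefore expect a slow growth that a relaxation code can miss, although we have not proved an upper bound on the rate. Note also that adding an impurity raises $V$ everywhere. The ground state energy cannot decrease with impurity density, so the energy maximum seen in Ref.~\cite{BSM} is not a property of the ground state.

Theorem~\ref{T2} shows how far the response is the same in the two dimensions. The number of atoms per fragment has the common form $n_0\lambda/\rho$. The excess energies are different:
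\begin{equation}
\frac{E_0}N-\mu_0\simeq\frac{2\sigma}{n_0}\sqrt{\frac{\pi\rho}{\lambda}}\quad(\text{2D}),\qquad
\frac{E_0}N-\mu_0\simeq\frac{\kappa\rho}{3\lambda}\quad(\text{1D}).
\end{equation}
Both scale as $1/R_0$, whereas the Lifshitz energy of an ideal gas scales as the inverse square of the void radius \cite{Lifshitz,Sznitman}. The strength and width of the impurities do not enter any explicit term of (\ref{main}). In 2D even the second term is fixed by the clean liquid, because it measures the empty margin needed to keep the droplet's tail away from the impurities.

The results have some limits. We have not evaluated $C_*$, so thin rings in a particular random configuration are not covered by Theorem~\ref{T1}(a). Existence of rings is proved only for the averaged potential. Theorem~\ref{T2} is asymptotic in low filling at fixed $\rho$, and it does not describe the porous states at the fillings simulated in Ref.~\cite{BSM}.

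In conclusion, within the extended GP theory, a pair of droplets or a sufficiently thick ring surrounding a repulsive impurity zone is unstable for every arrangement of the impurities. When the impurities fill the whole system, the ground state at low filling consists of nearly identical droplets. Their size and energy are set by the impurity density, the filling and the properties of the clean liquid.\medskip

\textbf{Data Availability Statement} The work is analytical and produced no data.

\end{document}
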